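\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Coind}{\operatorname{Coind}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}

\title[Maximal ideals are induced: an elementary proof]{An elementary proof that maximal ideals of reduced group C*-algebras are induced}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a discrete group and let $x$ be a point of its Furstenberg boundary. Brix, Bruce, Li and Scarparo proved that the maximal ideals of $C^*_r(G)$ correspond, under induction, to the maximal co-induced ideals of $C^*(G_x)$. We derive this theorem directly from the definition of a boundary, using one projection on $\ell^2(G)$ and one finite subcover. The proof involves no injectivity, crossed products, states or multiplicative domains, and it works for every boundary.

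Applying it to the circle, we also obtain a short proof of their theorem that $C^*_r(T)$ has only one maximal ideal, where $T$ is Thompson's group.
\end{abstract}

\maketitle

\section{Introduction}

A compact Hausdorff space $X$ with an action of a discrete group $G$ is called a \emph{$G$-boundary} if the action is minimal and strongly proximal. Equivalently, the weak* closure of the orbit of each probability measure on $X$ contains all point masses. The universal $G$-boundary is the Furstenberg boundary $\partial_FG$. By a theorem of Kalantar and Kennedy \cite{KK17}, $C^*_r(G)$ is simple exactly when the stabilizers $G_x$ of points $x\in\partial_FG$ are trivial.

Brix, Bruce, Li and Scarparo showed that, for an arbitrary group, any one of these stabilizers accounts for all maximal ideals of $C^*_r(G)$. The purpose of this note is to give a simpler proof of their main theorem, \cite[Theorem B]{BBLS}. The terminology is recalled in Definition~\ref{def:ind}.

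\begin{thm}[Theorem \ref{thm:main}]\label{thm:A}
For every discrete group $G$ and every $x\in\partial_FG$, the following hold:
\begin{enumerate}[\upshape(1)]
\item each maximal ideal of $C^*_r(G)$ is obtained by inducing some maximal ideal of $C^*(G_x)$;
\item induction maps the maximal co-induced ideals of $C^*(G_x)$ bijectively onto the maximal ideals of $C^*_r(G)$.
\end{enumerate}
\end{thm}

As shown in \cite[Theorem A]{BBLS}, both assertions amount to one analytic fact: the conditional expectation $P\colon C^*_r(G)\to C^*(G_x)$ never maps a proper ideal onto a dense one. This fact is due to Breuillard, Kalantar, Kennedy and Ozawa \cite[Lemma 7.9]{BKKO17}, and the earlier proofs known to us all pass through the crossed product $C(\partial_FG)\rtimes_rG$. The proof in \cite{BBLS} applies $G$-injectivity of $C(\partial_FG)$ twice, then $G$-rigidity, and then a multiplicative domain argument. The shortest earlier route we know is to adapt Haagerup's argument for free actions \cite[Lemma 3.1 and Theorem 4.5]{H15}. There one extends a state to the crossed product by the Hahn--Banach theorem, passes to a limit of its translates, and uses the multiplicative domain of the limit.

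We stay on $\ell^2(G)$ and write down an invertible element of the ideal. Suppose that $P(a)$ is close to $1$. Then $a$ is bounded below on the vectors that are concentrated near $x$. By compactness, there is a finite set $E\subseteq G$ such that every unit vector is brought into this position by some element of $E$. Hence
\[
\sum_{g\in E}\lambda_g^*a^*a\lambda_g
\]
is invertible. Since the summands are positive, one good summand for each vector is enough, and no average has to be estimated. This argument is Proposition~\ref{prop:key}, and it is all of the analysis needed for Theorem~\ref{thm:A}.

Its ingredients have precedents. Removing finitely many group elements by a compression is standard in simplicity proofs (see \cite{P75,AS94}). The finite cover of the space of probability measures, and the measures attached to unit vectors, appear in \cite[Section 3.2]{BKKO17}. They are applied there to quasi-regular representations, in order to prove that a group is \emph{not} C*-simple. Invertible sums of conjugates are studied in general by Bray and S\'eguin \cite{BS26}, following R{\o}rdam \cite{R23}. Our contribution is to observe that these elementary tools suffice for Theorem~\ref{thm:A}.

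The proof applies to any boundary. Using the circle, we reprove the main application of \cite{BBLS}, which is their Theorem C.

\begin{thm}[Theorem \ref{thm:T}]\label{thm:B}
For Thompson's group $T$, there is exactly one maximal ideal in $C^*_r(T)$.
\end{thm}

The original proof relies on the work of Le Boudec and Matte Bon on uniformly recurrent subgroups \cite{LBMB18} and on the classification of characters by Dudko and Medynets \cite{DM14}. Theorem~\ref{thm:B} now also follows from OpenAI's proof that Thompson's group $F$ is nonamenable \cite{O26,KL26}, because $C^*_r(T)$ is then simple by \cite[Corollary 4.2]{LBMB18}. Our proof uses none of these results. It occupies Section~\ref{sec:T}, which is not needed for Theorem~\ref{thm:A}.

\section{Induced and co-induced ideals}

This section contains the formal part of the proof. The material comes from \cite[Section 2]{BBLS}, and we prove the part that we need. Ideals are closed and two-sided, and maximal ideals are proper. Fix unital C*-algebras $A\subseteq B$ with the same unit and a conditional expectation $P\colon B\to A$.

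\begin{definition}\label{def:ind}
For ideals $I$ of $A$ and $J$ of $B$, put
\[
\Ind_P(I)=\{b\in B: P(BbB)\subseteq I\},\qquad \Coind_P(J)=\overline{P(J)}.
\]
These are ideals of $B$ and $A$, called \emph{induced} and \emph{co-induced}, respectively. We write $\Max(B)$ for the set of maximal ideals of $B$, and $\Max_P(A)$ for the set of maximal elements among the proper co-induced ideals of $A$.
\end{definition}

Since $P(1)=1$, induction takes proper ideals to proper ideals. Since $BJB=J$ and $I$ is closed, we have
\begin{equation}\label{eq:galois}
J\subseteq\Ind_P(I)\iff\Coind_P(J)\subseteq I.
\end{equation}

\begin{lemma}\label{lem:formal}
Suppose that $\Coind_P$ takes proper ideals to proper ideals. Then each $J\in\Max(B)$ is induced from a maximal ideal of $A$, and $\Ind_P$ is a bijection from $\Max_P(A)$ onto $\Max(B)$.
\end{lemma}

\begin{proof}
Let $J\in\Max(B)$. By \eqref{eq:galois} and maximality,
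\begin{equation}\label{eq:any}
J=\Ind_P(I)\quad\text{for every proper ideal }I\supseteq\Coind_P(J).
\end{equation}
As $\Coind_P(J)$ is proper, we may take $I$ to be a maximal ideal, which proves the first assertion. We may also take $I=\Coind_P(J)$, which gives $\Ind_P(\Coind_P(J))=J$. It therefore remains to see that $\Coind_P$ maps $\Max(B)$ onto $\Max_P(A)$.

If $I=\Coind_P(J')$ is proper and contains $\Coind_P(J)$, then $J'\subseteq\Ind_P(I)=J$ by \eqref{eq:galois} and \eqref{eq:any}, so $I=\Coind_P(J)$. Thus $\Coind_P(J)\in\Max_P(A)$. Conversely, let $\Coind_P(J')\in\Max_P(A)$. Then $J'$ is proper, so it lies in some $J\in\Max(B)$. The proper co-induced ideal $\Coind_P(J)$ contains $\Coind_P(J')$, and hence equals it.
\end{proof}

\section{Reduced group C*-algebras}

Let $G$ be a discrete group and let $\lambda$ be its left regular representation on $\ell^2(G)$. For a subgroup $H$, the conditional expectation $P_H\colon C^*_r(G)\to C^*_r(H)$ fixes $\lambda_g$ if $g\in H$ and sends it to $0$ otherwise.

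For a compact Hausdorff space $X$, let $\Prob(X)$ be the weak* compact space of Radon probability measures on $X$. If $U\subseteq X$ is open, then $\mu\mapsto\mu(U)$ is lower semicontinuous, being the supremum of the maps $\mu\mapsto\int f\,d\mu$ over continuous $f$ with $0\le f\le 1_U$.

\begin{proposition}\label{prop:key}
Let $X$ be a $G$-boundary and $x\in X$. If $a\in C^*_r(G)$ satisfies $\|P_{G_x}(a)-1\|<\frac12$, then there is a finite set $E\subseteq G$ such that
\[
\sum_{g\in E}\lambda_g^*a^*a\lambda_g\ \ge\ \frac1{16}.
\]
\end{proposition}

\begin{proof}
The element $a-P_{G_x}(a)$ lies in the closed span of $\{\lambda_s:sx\ne x\}$. So there are a finite set $S\subseteq G\setminus G_x$ and $b\in\operatorname{span}\{\lambda_s:s\in S\}$ with $\|a-b-1\|<\frac12$. Choose an open set $U\ni x$ with $sU\cap U=\emptyset$ for all $s\in S$, and let $p$ be the projection of $\ell^2(G)$ onto $\ell^2(\{t\in G:tx\in U\})$. Then $pbp=0$, so $\|pap-p\|<\frac12$. Put $\varepsilon=1/(2+4\|a\|)$. Every unit vector $\eta$ with $\|\eta-p\eta\|<\varepsilon$ satisfies
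\begin{equation}\label{eq:below}
\|a\eta\|\ \ge\ \|pap\eta\|-\varepsilon\|a\|\ \ge\ \tfrac12(1-\varepsilon)-\varepsilon\|a\|\ =\ \tfrac14.
\end{equation}

Every orbit in $\Prob(X)$ has $\delta_x$ in its closure, so the open sets
\[
\{\mu\in\Prob(X):\mu(g^{-1}U)>1-\varepsilon^2\},\qquad g\in G,
\]
cover $\Prob(X)$. Let $E\subseteq G$ index a finite subcover.

Given a unit vector $\xi\in\ell^2(G)$, consider the probability measure $\mu=\sum_{t\in G}|\xi(t)|^2\delta_{tx}$. For some $g\in E$ we have
\[
\|p\lambda_g\xi\|^2=\mu(g^{-1}U)>1-\varepsilon^2,
\]
so \eqref{eq:below} applies to $\eta=\lambda_g\xi$. Hence $\sum_{g\in E}\|a\lambda_g\xi\|^2\ge\frac1{16}$, as required.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be a $G$-boundary, $x\in X$, and $P=P_{G_x}$. Then
\begin{enumerate}[\upshape(1)]
\item each maximal ideal of $C^*_r(G)$ equals $\Ind_P(I)$ for some maximal ideal $I$ of $C^*_r(G_x)$;
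\item $\Ind_P$ is a bijection from $\Max_P(C^*_r(G_x))$ onto $\Max(C^*_r(G))$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $J$ be an ideal of $C^*_r(G)$ with $1\in\overline{P(J)}$. Some $a\in J$ satisfies $\|P(a)-1\|<\frac12$, so $J$ contains an invertible element by Proposition~\ref{prop:key}. Thus $\Coind_P$ takes proper ideals to proper ideals, and Lemma~\ref{lem:formal} applies.
\end{proof}

Theorem~\ref{thm:A} is the case $X=\partial_FG$. In that case $G_x$ is amenable \cite[Proposition 2.7]{BKKO17}, a fact needed only in order to write $C^*(G_x)$ for $C^*_r(G_x)$.

\begin{remark}\label{rem:simple}
Since $P$ is faithful, $\Ind_P(0)=0$. So Theorem~\ref{thm:main} includes the known results that $G$ is C*-simple whenever some point of some boundary has a trivial stabilizer \cite{KK17} or, more generally, a C*-simple stabilizer \cite[Section 7]{BKKO17}.
\end{remark}

\section{Application: Thompson's group \texorpdfstring{$T$}{T}}\label{sec:T}

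Call a homeomorphism between intervals, or of $S^1=\mathbb R/\mathbb Z$, \emph{dyadic} if it is piecewise of the form $y\mapsto2^ky+d$ with $k\in\mathbb Z$ and $d\in\mathbb Z[1/2]$, with finitely many breakpoints, all dyadic rationals. Thompson's groups $F$ and $T$ consist of the dyadic homeomorphisms of $[0,1]$ and $S^1$, respectively. A \emph{dyadic arc} is a closed arc with two distinct dyadic endpoints. Any two dyadic arcs are dyadically homeomorphic to each other and to $[0,1]$: cut them into equally many pieces whose lengths are powers of $2$.

We use one classical fact: the elements of $F$ that are the identity near $0$ and $1$ form the subgroup $[F,F]$, which is a nonabelian simple group \cite[Theorems 4.1 and 4.5]{CFP96}. Our convention for commutators is $[h,k]=hkh^{-1}k^{-1}$.

Fix an irrational point $x\in S^1$ and put $H=T_x$.

\begin{lemma}\label{lem:H}
The circle is a $T$-boundary, and $H=[H,H]$. Moreover, for every finite $R\subseteq H$ and nonempty open $V\subseteq S^1$, there is $t\in H$ such that all elements of $tRt^{-1}$ are supported in $V$.
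\end{lemma}

\begin{proof}
Let $y\in S^1$, let $K\subseteq S^1\setminus\{y\}$ be compact, and let $V$ be nonempty and open. Choose dyadic arcs $K'\supseteq K$ and $V'\subseteq V$ in the interior of a dyadic arc $L$ that misses $y$. Gluing three dyadic homeomorphisms gives $t\in T$, supported in $L$, with $tK'=V'$. Thus $t\in T_y$ and $tK\subseteq V$.

Given $\mu\in\Prob(S^1)$, we can choose $y$ with $\mu(\{y\})=0$, and then $K$ with $\mu(K)$ as close to $1$ as we like. Since $V$ is arbitrary, $S^1$ is a $T$-boundary.

As $x$ is irrational, each element of $H$ is the identity near $x$. Taking $y=x$ and letting $K$ be the union of the supports of the elements of $R$ proves the last assertion. Finally, each element of $H$ is supported in the interior of some dyadic arc missing $x$. The elements supported in this interior form a subgroup of $H$ isomorphic to the perfect group $[F,F]$. Hence $H=[H,H]$.
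\end{proof}

The next proof combines Powers averaging \cite{P75} with the commutator trick familiar from Higman's simplicity argument \cite{Hi54}. Related uses of disjoint supports underlie \cite{DM14,LBMB18}.

\begin{proposition}\label{prop:gap}
Let $\pi$ be a unitary representation of $H$, on a nonzero Hilbert space, without almost invariant vectors. Then $|b_e|\le\|\pi(b)\|$ for every $b=\sum_g b_g\,g\in\mathbb C[H]$.
\end{proposition}

\begin{proof}
Some finite subset of $H$ has the property that every unit vector is moved a definite distance by one of its elements. Write these elements as products of commutators. By the triangle inequality, there are a finite set $Q\subseteq H$ containing $e$ and $\varepsilon\in(0,1)$ such that
\begin{equation}\label{eq:gap}
\max_{h,k\in Q}\|\pi([h,k])\xi-\xi\|\ge3\varepsilon\quad\text{for every unit vector }\xi.
\end{equation}
The same inequality holds for every conjugate of $Q$. Put $R=QQ$ and $r=(|R|-2+\sqrt{4-\varepsilon^2})/|R|<1$.

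Suppose that $g\in H$, and that a conjugate $R'=tRt^{-1}$ is supported in an open set $V$ with $gV\cap V=\emptyset$. We claim that
\begin{equation}\label{eq:r}
\Bigl\|\frac1{|R|}\sum_{h\in R'}\pi([h,g])\Bigr\|\le r.
\end{equation}
For $h\in R'$, the commutator $[h,g]$ is the product of $h$, supported in $V$, and $gh^{-1}g^{-1}$, supported in $gV$. Elements with disjoint supports commute, so
\[
[h,k]=[h,g]\,[k,g]\,[kh,g]^{-1}\qquad(h,k\in tQt^{-1}).
\]
Given a unit vector $\xi$, it follows from \eqref{eq:gap} that one of the unit vectors $\pi([h,g])\xi$, $h\in R'$, is at distance at least $\varepsilon$ from $\xi=\pi([e,g])\xi$. The sum of these two vectors has norm at most $\sqrt{4-\varepsilon^2}$, which proves \eqref{eq:r}.

Now let $S=\{g\ne e:b_g\ne0\}$ and $n\ge1$. Each $g\in S$ moves infinitely many points, so there are pairwise disjoint nonempty open sets $U_g$, $g\in S$, with $gU_g\cap U_g=\emptyset$. By Lemma~\ref{lem:H}, there are conjugates $R_{g,1},\dots,R_{g,n}$ of $R$ supported in pairwise disjoint open subsets $V_{g,1},\dots,V_{g,n}$ of $U_g$. The maps
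\[
\Phi_{g,i}(z)=\frac1{|R|}\sum_{h\in R_{g,i}}\pi(h)z\pi(h)^*\qquad(g\in S,\ 1\le i\le n)
\]
are commuting unital contractions. By \eqref{eq:r}, $\Phi_{g,i}(\pi(g))=A_{g,i}\pi(g)$ with $\|A_{g,i}\|\le r$. The operator $A_{g,i}$ involves only group elements supported in $V_{g,i}\cup gV_{g,i}$, so it commutes with $\pi(R_{g,j})$ for $j\ne i$. Therefore
\[
\Phi_{g,n}\cdots\Phi_{g,1}(\pi(g))=A_{g,1}\cdots A_{g,n}\pi(g).
\]
If $\Phi$ is the composition of all the maps $\Phi_{g,i}$, we obtain $\|\Phi(\pi(g))\|\le r^n$ for every $g\in S$. Applying $\Phi$ to $\pi(b)$ gives
\[
|b_e|\le\|\pi(b)\|+r^n\sum_{g\in S}|b_g|,
\]
and we let $n\to\infty$.
\end{proof}

\begin{theorem}\label{thm:T}
There is exactly one maximal ideal in $C^*_r(T)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}(1), applied to the circle, it suffices to show that $C^*_r(H)$ has only one maximal ideal. This is clear if $C^*_r(H)$ is simple. Otherwise, let $I$ be any nonzero proper ideal, and let $\pi$ be a unital representation of $C^*_r(H)$ with kernel $I$.

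The canonical trace $\tau$ is faithful, so it does not vanish on $I$. Hence the inequality $|\tau(b)|\le\|\pi(b)\|$ fails for some $b$, which by density can be taken in $\mathbb C[H]$. By Proposition~\ref{prop:gap}, $\pi$ has a net of almost invariant unit vectors. A weak* cluster point of the associated vector states is a state $\chi$ on $C^*_r(H)$ that vanishes on $I$ and satisfies $\chi(\lambda_h)=1$ for all $h\in H$. The last condition shows that $\chi$ is multiplicative and does not depend on $I$. So $\ker\chi$ is a proper ideal containing every proper ideal.
\end{proof}

\begin{remark}
The character $\chi$ exists only if $H$ is amenable, and $H$ contains a copy of $[F,F]$. Together with Remark~\ref{rem:simple}, the proof therefore also recovers the result of Le Boudec and Matte Bon that nonamenability of $F$ implies simplicity of $C^*_r(T)$ \cite[Corollary 4.2]{LBMB18}.
\end{remark}

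\end{document}
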